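\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mdframed}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\epsilon}
\newcommand{\zero}{\mathbf{0}}

\title{Linear Miner Revenue with Strict Incentive Compatibility:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A transaction fee mechanism sells space on a blockchain, and it has to withstand
manipulation by users, by miners, and by coalitions of both. Wu, Shi, and Chung
showed that if $h$ honest users are guaranteed to take part, then an MPC-assisted
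mechanism can be strictly incentive compatible while paying the miners $\Theta(h)$
times the median value. Their mechanism solves a linear program. They prove the
program feasible, by estimating the determinant and the smallest singular value of a
matrix of binomial coefficients, when the coalition submits $O(\sqrt{h/\log h})$ bids.

We give a short proof of this theorem by writing down a solution of the same linear
program. The solution is a capped linear function, plus a truncated Fourier expansion,
plus a multiple of parity. Checking it takes half a page and uses nothing beyond the
Fourier expansion on the Boolean cube. The revenue is unchanged, and the coalition may
now submit up to $h/200$ bids.
\end{abstract}

\section{Introduction}

A transaction fee mechanism (TFM) determines which transactions enter a block, what
they pay, and how much of the payment reaches the miners. The remainder is burnt.
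Because the miners who run the auction are strategic too, Roughgarden~\cite{Rou21} and
Chung and Shi~\cite{CS23} developed a list of requirements that goes beyond
truthfulness:
\begin{itemize}
\item \emph{User incentive compatibility (UIC)}: no single user profits from deviating.
\item \emph{Miner incentive compatibility (MIC)}: no group of miners profits from deviating.
\item \emph{Side-contract-proofness (SCP)}: no coalition of miners and users can raise
its total utility by deviating.
\end{itemize}

\paragraph{Miner revenue.}
Together these requirements force the miner revenue to be zero~\cite{CS23}, even when
the rules are enforced by multi-party computation (MPC)~\cite{SCW23}. Wu, Shi, and
Chung~\cite{WSC24} found a way out by assuming a known lower bound $h$ on the number of
honest users. They showed that revenue is then at most linear in $h$. Their main
construction, the \emph{LP-based mechanism}, attains linear revenue with exact
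incentive compatibility.

The mechanism is easy to describe: it posts a price and reads the miner revenue off a
solution of a linear program. Almost all of the analysis goes into showing that a
solution exists. This raises the question:
\begin{quote}
\emph{Is there a solution that can be written down and checked directly?}
\end{quote}

\subsection{Our Results and Contributions}

We exhibit such a solution, in Equation~\eqref{eq:f}. Throughout, honest users' values
are i.i.d.\ from a distribution $\D$, and strategic users' values are arbitrary.

\paragraph{Infinite block size.}
Our main result is a new proof of \cite[Theorem~1.3]{WSC24}, for a wider range of
parameters.

\begin{theorem}[Informal: LP-based mechanism]\label{thm:intro}
Suppose that at least $h$ users are honest and that the strategic coalition submits at
most $d\le h/200$ bids. Then the LP-based mechanism is well defined and satisfies ex
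post UIC, Bayesian MIC, and Bayesian SCP. Its expected miner revenue is
$\frac h4\cdot\mathsf{median}(\D)$.
\end{theorem}

The original theorem requires $d\le\frac18\sqrt{h/(2\log h)}$, a range contained in
ours (Remark~\ref{rem:range}). We keep the same linear program, the same revenue, and
the same welfare, and we do not assume that $h$ is large.

\paragraph{Finite block size.}
Rescaling our solution yields \cite[Theorem~1.5]{WSC24} with the same improvement.

\begin{theorem}[Informal: LP-based mechanism with random selection]\label{thm:intro-finite}
For block size $k$ and at most one colluding user, the guarantees of
Theorem~\ref{thm:intro} hold with expected miner revenue
$\frac14\min(h,k)\cdot\mathsf{median}(\D)$.
\end{theorem}

\paragraph{What is simplified.}
The feasibility proof in \cite[Section~4.2]{WSC24} corrects an approximate solution in
$d+1$ consecutive coordinates by inverting a matrix of binomial coefficients. It
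locates coordinates for which the matrix is invertible by counting the roots of a
determinant polynomial. It then bounds the determinant from below by an integrality
argument, converts this to a bound on the smallest singular value by an inequality of
Yu and Gu, and finishes by estimating ratios of binomial coefficients. Our proof needs
none of these steps. No linear system is solved, and the only estimate multiplies one
expectation by the number of subsets of size at most $d$.

\subsection{Additional Related Work}

\paragraph{TFMs with honest users.}
The closest work is \cite{WSC24}, whose proof is the only earlier one that we know of.
The mechanisms, the linear program, the reduction from incentive compatibility to
feasibility, and the plan of correcting an approximate solution are theirs. So is the
observation that a parity of the bids cannot be biased by a coalition, which they use
for $h=1$. Our contribution is the proof of Lemma~\ref{lem:feasible}. We reprove the
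other steps, and the matching upper bound, to keep the paper self-contained. Recent work
of Zhang, Park, and Wu~\cite{ZPW26} obtains positive revenue in the MPC-assisted model
under a different requirement, by a mechanism that does not satisfy SCP.

\paragraph{Resilient functions.}
Functions whose mean is unaffected by fixing any $d$ input bits are known as
correlation immune or resilient~\cite{Sie84,CGH85}, and their Fourier characterization
is classical~\cite{XM88}. Cancelling small low-degree Fourier coefficients to make an
approximate property exact is also a known idea. Alon, Goldreich, and
Mansour~\cite{AGM03} use it for limited independence, and Dachman-Soled, Feldman, Tan,
Wan, and Wimmer~\cite{DFTWW15} use it to build bounded resilient functions. We borrow
this idea, but use no theorem from those papers. The additional issue here is that the
function must stay between zero and the users' total payment at every input.

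\section{Technical Roadmap}

Take the posted price as the unit of money, and record in $x\in\{0,1\}^n$ which of the
$n$ bids are confirmed. At the median price, honest users contribute fair coins. Writing
$|x|$ for the number of ones, we want a revenue function $f$ with two properties:
\begin{itemize}
\item \emph{Budget feasibility:} $0\le f(x)\le |x|$ for every $x$.
\item \emph{Fixed revenue:} the mean of $f$ is $h/4$, however $d$ of the bits are fixed.
\end{itemize}
Fixed revenue holds if $f-h/4$ is a combination of parities that each involve more than
$d$ bits, since each such parity contains a fair coin.

\paragraph{Leaving slack.}
We start from $\min(h/4,\,3|x|/4)$. Every value of this function can move by $1/4$ in
either direction without violating the budget, except the value at $x=\zero$.

\paragraph{Removing the low-degree part.}
The starting function falls short of $h/4$ only on an exponentially small fraction of
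the cube. Every Fourier coefficient of the shortfall is therefore exponentially small,
and we can cancel all those of degree at most $d$ within the slack.

\paragraph{Repairing one point.}
The cancellation may disturb the value at $x=\zero$. We restore it with a small multiple
of the parity of all $n$ bits, which does not affect the fixed-revenue property.

\section{Model and Definitions}

We work in the model of \cite{SCW23,WSC24}.

\subsection{MPC-Assisted Model}

Each user has one transaction and a nonnegative value for its confirmation. Players send
bids to an ideal functionality without seeing the bids of others. The functionality
confirms at most $k$ bids, where $k\le\infty$ is the block size, and computes the
payments and the miner revenue. Unconfirmed bids pay nothing, no bid pays more than its
amount, and the revenue lies between zero and the total payment. The revenue does not
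depend on the bidders' identities.

An honest user bids its value, and an honest miner does not bid. Strategic players may
misreport, withhold their real bids, and add fake bids, which have no value to them. The
utility of a coalition is the value of its confirmed real transactions, minus the
payments of all its confirmed bids, plus its share of the revenue. This share is the
fraction of the miners that belong to the coalition.

In an \emph{$(h,\rho,c,d)$-environment}, at least $h$ honest users lie outside the
coalition. The coalition contains at most a $\rho$ fraction of the miners and at most
$c$ users. It submits at most $d$ bids in total, real or fake, both when it is honest
and when it deviates. A $*$ marks a parameter on which no separate restriction is placed.

\subsection{Defining Incentive Compatibility}

\begin{definition}
A mechanism is \emph{Bayesian $\eps$-incentive compatible} for a coalition if, whatever
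the values of its members, no deviation allowed by the environment increases its
expected utility by more than $\eps$. The expectation is over the mechanism's coins and
the honest bids, which are i.i.d.\ from $\D$. The \emph{ex post} version requires the
same for every fixed vector of outside bids. We speak of $\eps$-UIC when the coalition
is one user, $\eps$-MIC when it consists of miners, and $\eps$-SCP when it consists of
miners and users. We omit $\eps$ when it is zero.
\end{definition}

\paragraph{Notation.}
Let $m$ be a median of $\D$. Bids above $m$ are \emph{eligible} and bids below $m$ are
not. As in \cite{WSC24}, bids equal to $m$ are independently declared eligible with a
probability chosen so that a bid drawn from $\D$ is eligible with probability exactly
$1/2$. We write $t^+=\max(t,0)$.

\section{Feasibility for Infinite Block Size}

\subsection{The LP-Based Mechanism}

We recall the mechanism of \cite{WSC24}, with the variables measured in units of $m$.

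\begin{mdframed}
\begin{center}\textbf{MPC-assisted, LP-based mechanism}\end{center}
\textbf{Parameters:} $h$, $d$, and the median $m$.\qquad
\textbf{Input:} $n\ge h$ bids.
\begin{itemize}
\item \emph{Confirmation and payment.} Confirm the eligible bids and charge $m$ to each.
\item \emph{Miner revenue.} If $s$ bids are eligible, pay the miners $m\cdot y_s$, where
$(y_0,\dots,y_n)$ is any solution, fixed in advance for each $n$, of
\begin{align}
0\le y_i&\le i &&\text{for } 0\le i\le n,\label{eq:budget}\\
\sum_{i=0}^{n-d}2^{-(n-d)}\binom{n-d}{i}\,y_{i+j}&=\frac h4
&&\text{for } 0\le j\le d.\label{eq:fixed}
\end{align}
\end{itemize}
\end{mdframed}

The environment excludes $n<h$. For definiteness, the miners receive nothing in that case.

\begin{theorem}[Theorem~\ref{thm:intro} restated]\label{thm:main}
Let the block size be infinite, and let $h\ge1$ and $0\le d\le h/200$ be integers. The
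linear program \eqref{eq:budget}--\eqref{eq:fixed} is feasible for every $n\ge h$. For
any choice of solutions, the LP-based mechanism satisfies ex post UIC, Bayesian MIC, and
Bayesian SCP in an $(h,*,*,d)$-environment. The expected miner revenue is $mh/4$. If
$\widetilde h\ge h$ honest users take part, their expected total utility is
$\widetilde h\cdot\E_{v\sim\D}[(v-m)^+]$.
\end{theorem}

\begin{remark}[Comparison of parameters]\label{rem:range}
The theorem in \cite{WSC24} assumes $h\ge2$ and $h\ge128\,d^2\log h$. If $d\ge1$, then
with logarithms to base $2$ or $e$ this gives $h>88$, hence $\log h>4$, hence $d<h/512$.
So every pair $(h,d)$ covered there is covered here. Their welfare guarantee is
$\Theta(\widetilde h\cdot\E[v-m\mid v\ge m])$, stated for $\Pr[v\ge m]=1/2$. In that case
$\E[(v-m)^+]=\frac12\E[v-m\mid v\ge m]$, so the guarantees agree.
\end{remark}

\subsection{Analysis of the LP-Based Mechanism}

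\subsubsection{Preliminaries: Fourier Expansion}

For $T\subseteq[n]$ and $x\in\{0,1\}^n$, let $\chi_T(x)=(-1)^{\sum_{i\in T}x_i}$. These
$2^n$ functions are orthonormal under the uniform distribution. Hence every
$u:\{0,1\}^n\to\mathbb R$ can be written as
\[
u=\sum_{T\subseteq[n]}\widehat u(T)\,\chi_T,
\qquad\text{where}\quad \widehat u(T)=\E[u\,\chi_T].
\]

\subsubsection{Proofs for the LP-Based Mechanism}

Theorem~\ref{thm:main} is the combination of two lemmas. The first is the reduction of
\cite{WSC24}.

\begin{lemma}\label{lem:ic}
If \eqref{eq:budget}--\eqref{eq:fixed} is feasible for every $n\ge h$, then all the other
conclusions of Theorem~\ref{thm:main} hold.
\end{lemma}

\begin{proof}
By \eqref{eq:budget}, the revenue lies between zero and the total payment.

Whatever the other bids are, a user of value $v$ gains at most $(v-m)^+$ from its real
transaction, and bidding $v$ achieves this. Fake bids can only add costs. This proves ex
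post UIC and the welfare formula. It also shows that a coalition can profit only by
raising the expected miner revenue.

Fix any list of at most $d$ coalition bids, and let $n\ge h$ be the resulting total
number of bids. Single out $n-d$ honest bids, and condition on the number $j$ of
eligible bids among the remaining $d$. The bids singled out are still eligible
independently with probability $1/2$, so the expected revenue is $mh/4$ by
\eqref{eq:fixed}. This value depends on neither $j$ nor $n$. Hence no deviation changes
the expected revenue, which proves Bayesian MIC and Bayesian SCP.
\end{proof}

The second lemma replaces the linear algebra of \cite{WSC24}.

\begin{lemma}\label{lem:feasible}
Let $n\ge h\ge1$ and $0\le d\le h/200$. Then \eqref{eq:budget}--\eqref{eq:fixed} has a
solution, which moreover satisfies $y_i\le h$ for all $i$.
\end{lemma}

\begin{proof}
If $d=0$, take $y_i=hi/(2n)$. Assume now that $d\ge1$, so that $n\ge h\ge200$. On
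$\{0,1\}^n$, define the shortfall and its low-degree part by
\[
u(x)=\tfrac34\bigl(\tfrac h3-|x|\bigr)^+,
\qquad
L=\sum_{|T|\le d}\widehat u(T)\,\chi_T,
\]
and set
\begin{equation}\label{eq:f}
\boxed{\;f(x)=\tfrac34\min\bigl(|x|,\tfrac h3\bigr)+L(x)-(-1)^{|x|}L(\zero).\;}
\end{equation}
Since $u$ is invariant under permutations of the coordinates, so are $L$ and $f$. Let
$y_i$ be the value of $f$ on inputs with $i$ ones.

\medskip\noindent\textbf{Fixed revenue.}
The first term of \eqref{eq:f} equals $h/4-u(x)$, so
\[
f=\frac h4-\sum_{|T|>d}\widehat u(T)\,\chi_T-L(\zero)\,\chi_{[n]}.
\]
Fix the first $d$ bits to any string with $j$ ones, and let the other $n-d$ bits be
uniform. Every parity on the right involves more than $d$ bits, so it contains a uniform
bit and has mean zero. Thus $f$ has mean $h/4$, which is \eqref{eq:fixed}.

\medskip\noindent\textbf{Budget feasibility.}
We use the following estimate, proved just below.

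\begin{claim}\label{clm:small}
$|L(x)|\le1/8$ for every $x$.
\end{claim}

\noindent
At the origin, $f(\zero)=L(\zero)-L(\zero)=0$. For $x\ne\zero$, put
$a=\min(|x|,h/3)\ge1$. The claim gives $|f(x)-\frac34a|\le\frac14\le\frac14a$, and so
$0\le f(x)\le a\le\min(|x|,h)$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:small}]
Since $u\ge0$ and $t^+\le2^t$ for every real $t$, each Fourier coefficient satisfies
\[
|\widehat u(T)|\le\E[u]\le\E\bigl[2^{\,n/3-|x|}\bigr]
=\bigl(2^{1/3}\cdot\tfrac34\bigr)^n\le0.95^n .
\]
Since $d\le n/200$, the number of sets $T$ with $|T|\le d$ is at most
\[
\sum_{T\subseteq[n]}200^{\,d-|T|}=200^d\bigl(1+\tfrac1{200}\bigr)^n
\le(200e)^{n/200}\le1.04^n .
\]
Therefore $|L(x)|\le(0.95\cdot1.04)^n=0.988^n\le0.988^{200}\le e^{-2.4}<1/8$.
\end{proof}

\section{Feasibility for Finite Block Size}

For block size $k$, the \emph{LP-based mechanism with random selection} of \cite{WSC24}
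confirms a uniformly random set of $\min(s,k)$ of the $s$ eligible bids and charges $m$
to each. The miners receive $m\cdot y_s$. The linear program now has upper bound
$\min(i,k)$ in \eqref{eq:budget} and right-hand side $\min(h,k)/4$ in \eqref{eq:fixed}.

\begin{theorem}[Theorem~\ref{thm:intro-finite} restated]
Let $h,k\ge1$ and $0\le d\le h/200$. The modified linear program is feasible for every
$n\ge h$. The mechanism satisfies ex post UIC, Bayesian MIC, and Bayesian SCP in an
$(h,*,1,d)$-environment, and its expected miner revenue is $m\cdot\min(h,k)/4$.
\end{theorem}

\begin{proof}
Multiply the solution of Lemma~\ref{lem:feasible} by $\min(1,k/h)$. Its $i$-th entry is
then between $0$ and $\min(i,k)$, and each sum in \eqref{eq:fixed} becomes
$\min(h,k)/4$. This proves feasibility.

As in Lemma~\ref{lem:ic}, the expected revenue is $m\cdot\min(h,k)/4$ whatever the
coalition does. Fake bids yield no value, so MIC follows. Now let the coalition contain
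one user, of value $v$, and condition on the number $r$ of eligible bids outside the
coalition. Apart from miner revenue, its expected utility is at most
$(v-m)^+\min\bigl(1,k/(r+1)\bigr)$, because fake bids can only add costs and
competitors. Honest behavior achieves this bound. This proves ex post UIC and Bayesian
SCP.
\end{proof}

\section{Bounds on Miner Revenue}

For fixed $\D$ with finite mean and positive median, the revenue in
Theorem~\ref{thm:main} has the optimal order in $h$. This follows from
\cite[Theorem~1.1]{WSC24}, which builds on \cite{SCW23}. For completeness we give their
argument in condensed form.

\begin{theorem}[\cite{WSC24}]
Let $h\ge1$, $d\ge c\ge1$, and $0<\rho<1$. Suppose that a mechanism satisfies Bayesian
$\eps_u$-UIC, $\eps_m$-MIC, and $\eps_s$-SCP in an $(h,\rho,c,d)$-environment, and put
$\eps=\eps_u+\eps_m+\eps_s$. For every $n\ge h$, its expected revenue $R_n$ on $n$
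honest bids satisfies
\[
R_n\le h\cdot\E_{v\sim\D}[v]
+\frac{n-h}{\rho}\Bigl(\eps+2\sqrt\eps\;\E_{v\sim\D}[\sqrt v]\Bigr).
\]
\end{theorem}

\begin{proof}
Take $\ell\ge h$ honest bids and one further bid $b$. Let $q(b)$ be the probability that
this bid is confirmed, $p(b)$ its expected payment, and $\mu(b)$ the expected miner
revenue. For $0\le a\le b$, UIC at value $b$ and SCP at value $a$ give
\begin{align*}
b\,q(b)-p(b)&\ge b\,q(a)-p(a)-\eps_u,\\
a\,q(a)-p(a)+\rho\mu(a)&\ge a\,q(b)-p(b)+\rho\mu(b)-\eps_s .
\end{align*}
Adding them, $\rho(\mu(b)-\mu(a))\le(b-a)(q(b)-q(a))+\eps_u+\eps_s$. Summing over a
partition of $[0,v]$ into $t$ equal intervals yields
\[
\rho(\mu(v)-\mu(0))\le v/t+t(\eps_u+\eps_s).
\]
Take $t=\lfloor\sqrt{v/\eps}\rfloor+1$, or let $t\to\infty$ if $\eps=0$. The right side
is then at most $2\sqrt{v\eps}+\eps_u+\eps_s$.

A fake bid of zero is free, so MIC gives $\rho(\mu(0)-R_\ell)\le\eps_m$. Adding the last
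two bounds and averaging over $v\sim\D$, we obtain
$\rho(R_{\ell+1}-R_\ell)\le\eps+2\sqrt\eps\,\E[\sqrt v]$. Finally, $R_h\le h\,\E[v]$
because the revenue is at most the sum of the bids. The theorem follows by summing over
$h\le\ell<n$.
\end{proof}

\end{document}
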